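\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[centertags]{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dN}{\mathsf{N}}
\newcommand{\dE}{\mathsf{E}}
\newcommand{\dS}{\mathsf{S}}
\newcommand{\dW}{\mathsf{W}}
\newcommand{\hull}[1]{\langle #1\rangle}

\title[The topology of the bifurcation set]{The topology of the bifurcation set classifies transitive one-dimensional dynamics}
\author{Claude}
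\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The bifurcation set of a continuous map of the interval or the circle consists of those interval holes which have an endpoint that never falls into the hole. Fuhrmann, Gr\"oger and Passeggi asked which dynamical invariants of a transitive non-minimal map can be read off from this set. We give a complete answer, using only the homeomorphism type of the set.

Two transitive interval maps are conjugate if and only if their bifurcation sets are homeomorphic. The same holds for transitive non-minimal circle maps outside an explicit family of non-mixing maps. Within this family, non-conjugate maps can have identical bifurcation sets, and we determine exactly when this happens. Piecewise monotonicity is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

A dynamical system can be probed by cutting a hole into its phase space and recording which orbits avoid it. For expanding circle maps, the dependence of these surviving orbits on the hole has been studied since the work of Urba\'nski \cite{Urb}; see \cite{GS} for the doubling map with a general interval hole. Fuhrmann, Gr\"oger and Passeggi \cite{FGP1} proposed to consider all interval holes at once and to use the resulting bifurcation diagram as an invariant of the map. In this article we determine exactly what this invariant sees.

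We begin with the definitions. Let $\I$ be $[0,1]$ or the circle $\T$, and let $\I^\circ=\I\setminus\partial\I$. Holes are open intervals $(a,b)$ with distinct endpoints in $\I^\circ$. They form a surface $\Delta$. For $\I=[0,1]$, this is the triangle $\{0<a<b<1\}$. For $\I=\T$, it is the annulus $\{a<b<a+1\}$, where $(a,b)$ is identified with $(a+1,b+1)$. The \emph{bifurcation set} of a continuous map $f\colon\I\to\I$ is
\[
\B_f=\{(a,b)\in\Delta:\ \Orb_f(a)\cap(a,b)=\emptyset\ \text{ or }\ \Orb_f(b)\cap(a,b)=\emptyset\},
\]
where $\Orb_f(x)=\{f^k(x):k\ge0\}$. A homeomorphism $\pi$ of $\I$ acts on holes and thus induces a homeomorphism $\hat\pi$ of $\Delta$. If $\pi$ conjugates $f$ to $g$, then $\hat\pi(\B_f)=\B_g$.

Suppose that $f$ is transitive and not minimal. By \cite[Theorem~A]{FGP1}, the set $\B_f$ is a closed, nowhere dense, path-connected union of horizontal and vertical segments, in which periodic orbits appear as staircases. For piecewise monotone $f$, counting these staircases gives the topological entropy. The introduction of \cite{FGP1} ends by asking which other invariants can be recovered.

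The closest subsequent work is \cite{FGP2}. There the same authors prove that a topologically mixing interval map is determined by its periodic orbits, given as subsets of the interval. They also show that for an interval map $f$ with dense periodic points, these subsets determine $f^2$, though not always $f$. However, locating periodic orbits in $\B_f$ requires knowing which segments are horizontal and which are vertical. A homeomorphism need not respect this information: an isolated corner of a staircase is topologically just an interior point of an arc. We show that the topology of $\B_f$ nevertheless suffices, on the circle as well as on the interval.

To state the result, we recall the classical structure of a transitive non-minimal map $f$; see \cite[Chapter~2]{Rue} for the interval, \cite{CM} for the circle and \cite{DSS} for a unified treatment. The periodic points are dense, and there is a unique decomposition $\I=I_0\cup\dots\cup I_{n-1}$ into closed connected \emph{pieces} with non-empty, pairwise disjoint interiors such that $f(I_j)=I_{j+1\bmod n}$ and $f^n$ is topologically mixing on each piece. On $[0,1]$ we have $n\le2$.

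We call the maps $f\colon I_j\to I_{j+1}$ the \emph{branches} of $f$. At least one of them is not injective. A \emph{chain} is a maximal sequence of consecutive pieces linked by injective branches, and we use these branches to identify the pieces of a chain with each other. Let $s$ permute the pieces within each chain by means of these identifications. If the piecewise defined map $s\circ f\circ s^{-1}$ is continuous on $\I$, we call it a \emph{rearrangement} of $f$. In particular, a mixing map has no rearrangement other than itself.

\begin{mainthm}\label{t.A}
Let $f,g\colon\I\to\I$ be continuous, transitive and not minimal. The following are equivalent.
\begin{enumerate}
\item $\B_f$ and $\B_g$ are homeomorphic as topological spaces.
\item $\B_g=\hat\pi(\B_f)$ for some homeomorphism $\pi$ of $\I$.
\item $g$ is conjugate to a rearrangement of $f$.
\end{enumerate}
If $f$ has at most two pieces, or at least three non-injective branches, these conditions hold if and only if $f$ and $g$ are conjugate. This covers all transitive interval maps and all mixing circle maps.
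\end{mainthm}

The homeomorphism in (1) is not required to extend to $\Delta$ or to be uniformly continuous. Since a rearrangement has the same $n$-th iterate as $f$, the homeomorphism type of $\B_f$ always determines the conjugacy class of $f^n$. In particular, it determines the topological entropy of every transitive non-minimal map.

Rearrangements cannot be omitted from the statement. Let $\phi\colon\T\to\T$ be the identity outside $[0,1/n]$, and let it map $[0,1/n]$ onto itself with three full linear laps of slopes $3,-3,3$. For $k$ coprime to $n$, the maps $f_k=\phi+k/n$ are transitive and are rearrangements of each other. By Proposition~\ref{p.rearr}, they all have the same bifurcation set. Yet $f_k$ rotates the pieces by $k$ places, so $f_k$ and $f_{k'}$ are not conjugate unless $k'\equiv\pm k\bmod n$.

Theorem~\ref{t.A} rests on two further statements. We refer to periodic orbits as \emph{cycles}. A set is \emph{$\delta$-dense} if all components of its complement are shorter than $\delta$. A point of minimal period $p$ with orbit in $\I^\circ$ is \emph{essential} if each of its neighborhoods contains points $u<v$ with $f^p(u)<u$ and $f^p(v)>v$. By Lemma~\ref{l.essential}, this is a property of the cycle. We say that $f$ and $g$ \emph{share their fine cycles} if, for some $\delta>0$, every $\delta$-dense essential cycle of either map is, as a set, a cycle of the other.

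\begin{mainthm}\label{t.B}
Let $f$ and $g$ be as in Theorem~\ref{t.A}. If $\B_f$ and $\B_g$ are homeomorphic, then $f$ shares its fine cycles with a conjugate of $g$.
\end{mainthm}

\begin{mainthm}\label{t.C}
Let $f$ and $g$ be as in Theorem~\ref{t.A}. If they share their fine cycles, then $g$ is a rearrangement of $f$.
\end{mainthm}

For interval maps, and under the stronger hypothesis that all cycles agree, Theorem~\ref{t.C} is essentially due to \cite{FGP2}. The exchange of two pieces also appears there. We need the weaker hypothesis as well as the circle, and we give an independent proof. The main idea behind Theorem~\ref{t.B} is that certain segments of $\B_f$ look like a comb from one side, and that a comb can turn at most three times.

\section{Segments and cycles}\label{s.prelim}

Throughout, all maps denoted by $f$ or $g$ are continuous, transitive and not minimal. We drop the subscript $f$ when no confusion can arise. On the circle, inequalities, lengths and covering relations refer to lifts. Conjugation by $x\mapsto1-x$ exchanges left and right in $\I$, and it exchanges vertical and horizontal in $\Delta$. Hence every statement below has a \emph{mirror image}, which we use freely.

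\subsection{Transitive maps}\label{ss.trans}

Proper closed invariant sets of $f$ are nowhere dense. It follows that $f$ is onto and nowhere locally constant, that the fixed points of $f^p$ are nowhere dense, and that $f^p$ maps no sufficiently small non-degenerate interval into itself. As $f$ is not injective, there is an interval of points with several preimages. More precisely, by the intermediate value theorem, the set of points with several preimages lies in the closure of its interior.

If $J$ is a non-degenerate interval in a piece, then the connected sets $f^{nm}(J)$ converge to that piece in the Hausdorff metric as $m\to\infty$. We call $y$ an \emph{ancestor} of $x$ if $x\in\Orb(y)$, and we call $x$ \emph{exceptional} if its ancestors are not dense. By the above, an exceptional point is an endpoint of a piece, unless $f$ is a mixing circle map, in which case there is at most one exceptional point. So there are finitely many of them.

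Periodic points close to a transitive point lie on $\delta$-dense cycles. On the other hand, a given finite set meets no $\delta$-dense cycle once $\delta$ is small. In particular, there are infinitely many $\delta$-dense cycles for each $\delta$.

Finally, uncountably many points have an infinite orbit which is not dense. Indeed, take three disjoint closed intervals in the interior of a piece. A suitable iterate $f^{nm}$ maps each of them over at least two of them. This gives uncountably many itineraries which are not eventually periodic. By mixing, the points whose $f^{nm}$-orbit stays in the three intervals form a nowhere dense set, and none of them is transitive.

\subsection{Segments}

For $a\in\I^\circ$, let $(a,r(a))$ and $(l(a),a)$ be the largest, possibly empty, intervals of this form which miss $\Orb(a)$. The function $r$ is upper semicontinuous and $l$ is lower semicontinuous. Put
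\[
V_a=\{(a,b)\in\Delta:b\le r(a)\},\qquad H_b=\{(a,b)\in\Delta:a\ge l(b)\}.
\]
Then $\B_f=\Vc\cup\Hc$, where $\Vc=\bigcup_aV_a$ and $\Hc=\bigcup_bH_b$ are closed. We denote the four directions in $\Delta$ by $\dN$ (increasing $b$), $\dS$, $\dE$ (increasing $a$) and $\dW$. The \emph{diagonal} is the part of the boundary of $\Delta$ where the length $b-a$ of the hole tends to zero. It is reached by moving in direction $\dS$ or $\dE$. A non-empty segment $V_a$ or $H_a$ starts from the diagonal at its \emph{foot} $a$. It is \emph{terminal} if it has no endpoint in $\Delta$. On the circle, this happens exactly if $a$ is a fixed point.

Following \cite{Mar}, we call the elements of $\Vc\cap\Hc$ \emph{nice}. We regard them both as points of $\Delta$ and as intervals. A \emph{corner} is a common endpoint of a vertical and a horizontal segment. A \emph{step} of a cycle is a pair in $\Delta$ of adjacent points of that cycle. For a nice interval $I=(a,b)$, put
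\[
\Gamma_I=\bigl(\{a\}\times(a,b]\bigr)\cup\bigl([a,b)\times\{b\}\bigr),\qquad
T_I=\B_f\cap\{(x,y):a<x<y<b\}.
\]
An arc in $\B_f$ is \emph{free} if none of its interior points is the center of a triod in $\B_f$. Part (1) of the next lemma and the path-connectedness of $\B_f$ are contained in \cite{FGP1}. We include the short proofs.

\begin{lemma}\label{l.basic}
The following hold.
\begin{enumerate}
\item An endpoint of $V_a$ in $\Delta$ is nice. If $a$ is periodic, it is a corner.
\item Near a point of $\Vc\setminus\Hc$, the set $\B_f$ is the product of a nowhere dense set and a vertical interval. An arc in $\B_f$ without horizontal subarcs lies in some $V_a$.
\item A free arc is straight, or it consists of two segments which leave a corner in the directions $\dS$ and $\dE$.
\item Nice intervals form a base of the topology of $\I^\circ$. The sets $T_I$ and $\B_f$ are path-connected.
\end{enumerate}
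\end{lemma}

\begin{proof}
(1) The point $b=r(a)$ lies in the invariant set $\overline{\Orb(a)}$, which misses $(a,b)$. If $a$ is periodic, then $a\in\Orb(b)$.

(2) The closed set $\{a:r(a)\ge a+\eps\}$ contains no transitive point, so it is nowhere dense. Together with (1), this gives the product structure. By the mirror statement, an arc without horizontal subarcs lies in $\Vc$. Its first projection is then connected and meager, and hence a point.

(3) By (2), the arc is locally straight away from nice points. From a nice interior point, two segments of $\B_f$ run to the diagonal. They cannot leave the arc at an interior point, so they contain it. There is no third segment at this point, so it is a corner.

(4) Steps of $\delta$-dense cycles are nice, which gives the first claim. Two points of $T_I$ lie on segments with feet $c,c'\in I$. Cover $[c,c']$ by a minimal family of very short nice intervals $J$. The curves $\Gamma_J$ of consecutive intervals intersect, and the first and the last one meet the two segments. The same argument applies to $\B_f$.
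\end{proof}

The following sets single out the segments which are isolated from one side:
\begin{align*}
R_f&=\{a\in\I^\circ: r(a)>a\text{ and }r(x)\to a\text{ as }x\downarrow a\},\\
L_f&=\{b\in\I^\circ: l(b)<b\text{ and }l(x)\to b\text{ as }x\uparrow b\}.
\end{align*}
If $f^p(a)=a\in\I^\circ$ and $f^p>\id$ immediately to the right of $a$, then $a\in R_f$.

\begin{lemma}\label{l.R}
Every $a\in R_f$ is periodic. Further, for $a<t<t'<r(a)$ and small $\eps>0$,
\[
\B_f\cap\bigl((a,a+\eps]\times[t,t']\bigr)=(a,a+\eps]\times\{y\in[t,t']:l(y)\le a\}.
\]
\end{lemma}

\begin{proof}
Choose a nice interval $J=(a,b)$ with $b<r(a)$. All points of $J$ near $a$ return to $J$. Since the endpoints of $J$ never enter $J$, the first return time is locally constant. So it equals some fixed $k$ near $a$. Then $f^k(a)\in\{a,b\}$, and $b<r(a)$ forces $f^k(a)=a$.

For small $\eps$, no vertical segment meets the rectangle in the statement. By Lemma~\ref{l.basic}(1), no horizontal segment ends there.
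\end{proof}

\begin{lemma}\label{l.heights}
Let $l(x)<x<r(x)$. Suppose that $x$ is not periodic, or that $r(a_m)\to y\in(x,r(x))$ for some sequence $a_m\downarrow x$. Then there are $t>x$ arbitrarily close to $x$ such that $r(z_m)=t$ for some sequence $z_m\downarrow x$.
\end{lemma}

\begin{proof}
For small $\eta$, let $Q$ be an $\eta$-dense cycle which misses $\Orb(x)$ and is not exceptional. Let $t$ be the first point of $Q$ to the right of $x$.

If $x$ is not periodic, we may assume that $\Orb(f(x))$ stays at distance more than $2\eta$ from $x$. Given $0<\eps<t-x$, let $k$ be the first time at which $f^k([x,x+\eps])$ meets $Q$. The earlier images are shorter than $\eta$. Hence any $z\in[x,x+\eps]$ with $f^k(z)\in Q$ satisfies $z>x$ and $r(z)=t$.

Now let $x$ have minimal period $q$, and put $G=f^q$. Choose a closed interval $B$ around $x$ so small that $B\cup G(B)$ lies strictly to the left of $y$, and that $f(B),\dots,f^{q-1}(B)$ miss $B\cup[x,y]$. We may assume that $B$ contains points of $Q$ on both sides of $x$.

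Let $m$ be large. The $G$-orbit $u_j=G^j(a_m)$ must leave $B$, since otherwise $r(a_m)$ could not be close to $y$. Let $k$ be its first exit time. As the orbit avoids $(a_m,r(a_m))$, we have $u_j\le a_m$ for $j\le k$. So $u_k$ lies to the left of $B$. Pull back a point $w_k\in Q\cap B$ with $w_k<x$ to obtain points $w_j$ between $x$ and $u_j$ with $G(w_j)=w_{j+1}$. The largest of them, $z_m$, lies in $(x,a_m]$ and satisfies $r(z_m)=t$.
\end{proof}

\subsection{Essential cycles}

We call an essential point of minimal period $p$ \emph{special} if $F=f^p$ satisfies $F\ge\id$ immediately to its right. Suppose that $u<v$ are close to an essential point, with $F(u)<u$ and $F(v)>v$. Then $\sup\{y\in[u,v]:F(y)<y\}$ is special. Moreover, the first fixed point of $F$ in $[u,v]$ belongs to $L_f$, and the last one belongs to $R_f$. Thus an essential point is a limit of special points, of points in $L_f$, and of points in $R_f$, all of the same minimal period. Similarly, if $F(z)=z$ and $F\ge\id$ immediately to the right of $z$, then $z$ is a limit of fixed points $a\ge z$ of $F$ with $a\in R_f$. Constant sequences are allowed here.

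\begin{lemma}\label{l.essential}
If $a$ is essential, then so is $f(a)$.
\end{lemma}

\begin{proof}
We use the fixed point index; see \cite[Section~VII.5]{Dold}. On an open interval in which $F$ has a compact set of fixed points, the index of $F$ is negative exactly if $F<\id$ near the left end and $F>\id$ near the right end. So there are arbitrarily small open intervals $U$ near $a$ of index $-1$. Let $U'\supseteq f(\overline U)$ be a small open interval around $f(a)$. By the commutativity of the index, $f\circ f^{p-1}$ on $U'\cap f^{-(p-1)}(U)$ has the same index as $f^{p-1}\circ f$ on $U$. By additivity, some component of the former set has negative index.
\end{proof}

\begin{lemma}\label{l.cross}
Every step $(x,y)$ of an essential cycle is a limit of nice pairs $(a,b)\in R_f\times L_f$, where $a$ and $b$ have the same minimal period as $x$. If $x$ is special, we can arrange $a\ge x$.
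\end{lemma}

\begin{proof}
By approximation, we may assume that $x$ is special. Let $p$ be its minimal period, $F=f^p$, and $y=f^k(x)$ with $0<k<p$. For fixed points $z$ of $F$ near $x$, the pair $(z,f^k(z))$ is a step.

We claim that there are points $u\uparrow y$ with $F(u)<u$. Suppose instead that $F\ge\id$ immediately to the left of $y$. For small $\eps$, we have $F>x$ on $(x,x+\eps)$. Hence $W=f^k((x,x+\eps))$ is an interval on one side of $y$, with endpoint $y$. The points of $W$ near $y$ are sent into $(x,x+\eps)$ by $f^{p-k}$, and thus into $W$ by $F$. If $W$ lies to the left of $y$, then $F$ maps $[y-\eta,y]$ into itself for all small $\eta$, which is impossible. If $W$ lies to the right, then, since $y$ is essential, $W$ contains essential points of period $p$ arbitrarily close to $y$. By Lemma~\ref{l.essential}, so does $(x,x+\eps)$ near $x$. This contradicts $F\ge\id$ and proves the claim.

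Given such a point $u$, let $b\le y$ be the first fixed point of $F$ to its right. Then $b\in L_f$. Put $z=\max\{x,f^{p-k}(b)\}$, so that $f^k(z)\ge b$. Choose a fixed point $a\ge z$ of $F$ in $R_f$ very close to $z$. As $F$ has no fixed point in $[u,b)$, we get $f^k(a)\ge b$. Therefore $l(b)\le a<b\le r(a)$.
\end{proof}

Let $C_f$ be the smallest forward invariant set containing $\partial\I$, the exceptional points and the local extreme values of $f$. This set is countable. If $f^k(z)=x\notin C_f$, then $f^k$ maps neighborhoods of $z$ onto neighborhoods of $x$. For a non-periodic point $x\notin C_f$, put
\[
\hull{x}_f=\overline{\Orb(x)}\cup\{y: f^{-k}(x)=\{y\}\text{ for some }k\ge1\}.
\]
We call the points of the second set the \emph{forced ancestors} of $x$. There are finitely many of them, since some ancestor of $x$ has several preimages. The proof of the next closing lemma uses the standard method of interval coverings \cite{ALM}.

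\begin{lemma}\label{l.closing}
Let $x\notin C_f$ be non-periodic, $y\notin\hull{x}_f$ and $\delta>0$. There is a neighborhood $U$ of $y$ such that $x$ is a limit of essential points whose cycles are $\delta$-dense and miss $U$.
\end{lemma}

\begin{proof}
We may assume that $\delta$-dense cycles miss $\partial\I$. The set $A$ of ancestors of $x$ whose orbit misses $y$ is dense. This is clear if $y$ is not an ancestor of $x$. If $f^k(y)=x$, there is $y'\ne y$ with $f^k(y')=x$, and all ancestors of $y'$ lie in $A$ because $x$ is not periodic. For $z\in A$, let $k_z$ be the time at which $z$ reaches $x$.

Choose $\eta>0$ such that $2\eta$ is less than the distance from $y$ to $\Orb(x)$, and such that every interval has an iterate of length at least $\eta$. Pick finitely many $z\in A$ and closed intervals $J_z$ around them such that every interval of length $\eta$ contains some $J_z$. We take the $J_z$ so small that, up to time $k_z$, their iterates miss an open neighborhood $U_0$ of $y$ of radius less than $\eta$.

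In the interior of each $J_z$, pick $z'\in A$ so close to a transitive point that its orbit is $\delta$-dense and visits $U_0$ before time $k_{z'}$. Let $J'_z\subseteq J_z$ be a small closed interval around $z'$ all of whose points have these two properties. We can arrange that, up to time $k_{z'}$, the iterates of $J'_z$ miss a neighborhood $U\subseteq U_0$ of $y$. The finitely many sets $f^{k_z}(J_z)$ and $f^{k_{z'}}(J_z')$ contain a common closed interval $K$ around $x$.

Let $J$ be any closed interval around $x$ in the interior of $K$. Its iterates miss $U_0$ as long as they are shorter than $\eta$, and the first longer one contains some $J_z$. We thus obtain two ways, of durations $n_1$ and $n_2$, in which a subinterval of $J$ is mapped onto $K$, with endpoints going to endpoints. The first one avoids $U_0$. The second one avoids $U$, visits $U_0$ and is $\delta$-dense.

Follow the first way $2j$ times, where $jn_1\ge n_2$, and then follow the second way twice. This gives $[u,v]\subseteq J$ which is mapped onto $K$ by $f^p$, where $p=2jn_1+2n_2$. Since each way is used an even number of times, $f^p(u)<u$ and $f^p(v)>v$. A fixed point of $f^p$ in $[u,v]$ avoids $U_0$ during the first $p/2$ iterates, but not forever. So its minimal period is $p$. The point $\sup\{w\in[u,v]:f^p(w)<w\}$ is as required.
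\end{proof}

By Section~\ref{ss.trans}, there are $x$ and $y$ to which this lemma applies. So $\delta$-dense essential cycles exist for every $\delta$, and Lemma~\ref{l.cross} yields the following.

\begin{cor}\label{c.base}
For every finite set $E$, the nice intervals in $(R_f\setminus E)\times(L_f\setminus E)$ form a base of the topology of $\I^\circ$.
\end{cor}

\section{Proof of Theorem \ref{t.B}}\label{s.B}

\subsection{Combs}

Let $\gamma$ be an oriented open arc in $\B_f$. A \emph{right offshoot} at $z\in\gamma$ is an arc in $\B_f$ which starts at $z$ and otherwise lies to the right of $\gamma$. Left offshoots are defined likewise, and offshoots with a common initial subarc are identified. We call $\gamma$ a \emph{comb} if the following hold.
\begin{enumerate}
\item[(C1)] For every $z\in\gamma$, there are a compact nowhere dense set $K\subseteq\gamma$ and an embedding $\tau\colon K\times[0,1]\to\B_f$ such that each $\tau(w,\cdot)$ is a free right offshoot at $w$. Near $z$, every point of $\B_f$ to the right of $\gamma$ lies on one of these offshoots.
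\item[(C2)] At every point with a left offshoot there is a right offshoot.
\end{enumerate}
The right offshoots are the \emph{teeth} of the comb, and their initial points are the \emph{bases}. A base is nice and carries exactly one tooth. The components of the complement of the set of bases in $\gamma$ are the \emph{edges}. They are free arcs, their union is dense in $\gamma$, and immediately to their right there is no point of $\B_f$.

If $a\in R_f$, then $\{a\}\times(a,r(a))$, oriented in direction $\dN$, is a comb. Indeed, (C1) follows from Lemma~\ref{l.R}. A left offshoot at $z$ has horizontal subarcs arbitrarily close to $z$, by Lemma~\ref{l.basic}(2). Hence $z\in\Hc$, which gives (C2). For $b\in L_f$, the mirror image is a comb along $H_b$, oriented in direction $\dE$. When we take mirror images of combs, we always reverse their orientation, so that the teeth remain on the right.

\begin{prop}\label{p.comb}
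A comb consists of at most four straight segments. The only possible turns are
\[
\dN\to\dE,\qquad \dN\to\dW,\qquad \dW\to\dS,\qquad \dS\to\dE.
\]
The turn $\dN\to\dE$ occurs only at a corner. The turn $\dN\to\dW$ occurs only at an endpoint of a vertical segment which is not a corner.
\end{prop}

\begin{proof}
By Lemma~\ref{l.basic}(3), teeth and edges are straight near their endpoints. Suppose an edge arrives at or leaves a base $w$. Near $w$, the sector on the right of $\gamma$ between this edge and the tooth contains no point of $\B_f$. On the other hand, $\B_f$ contains segments leaving $w$ in the directions $\dS$ and $\dE$. This leaves the following possibilities for the initial direction of the tooth.
\[
\begin{array}{l|c|c|c|c}
\text{direction of the edge at }w&\dN&\dE&\dS&\dW\\ \hline
\text{the edge arrives at }w&\dE&\dS&\dW,\dS&\dN,\dW,\dS\\
\text{the edge leaves }w&\dE&\dS&\dW,\dN,\dE&\dN,\dE
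\end{array}
\]
A free arc can only turn $\dN\to\dE$ or $\dW\to\dS$, and it turns at most once. Moreover, close to a given tooth, all teeth run parallel to it along any of its straight parts without nice points. Therefore, if the tooth at $w$ starts in direction $\dW$ or $\dN$, then all nearby teeth start in the same direction. If it starts in direction $\dE$, then nearby teeth start in direction $\dE$ or $\dN$.

We first show that $\gamma$ is straight on a small subarc on either side of any $z\in\gamma$. This is clear if bases do not accumulate at $z$ from that side. Otherwise $z$ is a base, and we let $\gamma_0$ be the subarc between $z$ and a nearby base on that side. By mirror symmetry, we may assume that the tooth at $z$ starts in direction $\dW$ or $\dE$.

In the first case, the table shows that all edges in $\gamma_0$ start in direction $\dS$, so they are vertical. By Lemma~\ref{l.basic}(2), $\gamma_0$ is vertical.

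In the second case, all edges in $\gamma_0$ arrive in direction $\dN$ or $\dW$, so they are straight. Consider a maximal horizontal segment of $\gamma_0$. It is traversed in direction $\dW$ and ends at a base $w$. Suppose that $w$ is not the end of $\gamma_0$. The tooth at $w$ cannot start in direction $\dE$, so it starts in direction $\dN$, and so do all nearby teeth. If an edge leaves $w$, it does so in direction $\dW$, by the table. If not, then bases accumulate at $w$ from that side, and all edges near $w$ are horizontal. In either case $\gamma_0$ continues horizontally beyond $w$, a contradiction. So $\gamma_0$ has at most one maximal horizontal segment, and the rest of it is vertical.

Hence $\gamma$ is locally a finite union of segments, and its turning points are nice. At a right turn, the right side is a quadrant and contains no tooth. By (C2), there is then no offshoot at all, so the turn is $\dN\to\dE$ at a corner. The left turn $\dE\to\dN$ would produce two teeth at one point. At a turn $\dN\to\dW$, the tooth starts in direction $\dE$, so the vertical segment ends there while the horizontal one does not. Finally, every admissible turn moves forward in the list $\dN,\dW,\dS,\dE$.
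\end{proof}

For periodic $a\in\I^\circ$, let $\Gamma^f_a=\Gamma_{(a,r(a))}$, or $\Gamma^f_a=V_a$ if $V_a$ is terminal.

\begin{cor}\label{c.comb}
Suppose a comb starts from the diagonal at the foot $c$. If it starts in direction $\dN$, then $c\in R_f$ and the comb is an initial arc of $\Gamma^f_c$. If it starts in direction $\dW$, then $c$ is exceptional.
\end{cor}

\begin{proof}
In the first case, there are edges arbitrarily close to the diagonal, and no vertical segments accumulate on them from the right. So $c\in R_f$. By Lemma~\ref{l.R}, $c$ is periodic. Hence $V_c$ is terminal or ends at a corner, and Proposition~\ref{p.comb} gives the claim.

In the second case, suppose that $c$ is not exceptional. Take an ancestor of $c$ slightly to the left of $c$. Let $x$ be the point of its orbit which is closest to $c$ on the left; it exists because $l(c)<c$. Then $r(x)=c$. At $(x,c)$, the comb has a left offshoot but no tooth, which contradicts (C2).
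\end{proof}

\subsection{Recovering the diagonal}

From now on, $h\colon\B_f\to\B_g$ is a homeomorphism. Superscripts indicate the map to which an object belongs. If $\I=[0,1]$, we call every nice interval \emph{short}. If $\I=\T$, we fix $\delta_0$ such that every closed interval of length $\delta_0$ lies in a nice interval of $f$ and in one of $g$. We then call a nice interval \emph{short} if its length is less than $\delta_0$.

We place $\B_g$ in a plane $\Pi$ as follows. If $\I=[0,1]$, let $\Pi=\Delta$. If $\I=\T$, consider the union of the sets $T^f_I$ with $|I|<\eps$. It is connected, it contains all points of $\B_f$ near the diagonal, and it leaves every compact set as $\eps\to0$. Hence $h(z)$ tends to one end of the annulus as $z$ tends to the diagonal. We obtain $\Pi$ by filling in the other end with a point.

In both cases, $h(\Gamma_I)$ is a properly embedded line in $\Pi$ for every nice interval $I$ of $f$. Let $D_I$ be the side of this line which contains the connected set $h(T^f_I)$, and orient the line so that $D_I$ is on its right. The next lemma plays the part of Whitney's theorem on the uniqueness of planar embeddings \cite{Whi}.

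\begin{lemma}\label{l.sides}
If $I=(a,b)$ is short, then $\B_g\cap D_I=h(T^f_I)$.
\end{lemma}

\begin{proof}
Let $z\in\B_f\setminus(T^f_I\cup\Gamma_I)$. We first find a path in this set which starts at $z$ and whose image under $h$ is unbounded in $\Pi$. By symmetry, let $z\in V_x$. If $x\notin[a,b)$, follow $V_x$ to the diagonal. Otherwise, $z$ lies above height $b$. On the interval, follow $V_x$ upwards. Either it is terminal, or it ends on a horizontal segment, which we follow to the diagonal. On the circle, take a nice interval $(a',b')\supseteq[a,b]$, move along $V_x$ to the height $\min\{r_f(x),b'\}$, and follow the horizontal segment there to the diagonal.

Now join $z$ to $\Gamma_I$ by a path in $\B_f$, stopped at its first point $w$ on $\Gamma_I$. Altogether, we get a path $\beta$ which starts at $w$, passes through $z$, never returns to $T^f_I\cup\Gamma_I$, and has unbounded image. By Lemma~\ref{l.basic}(4), segments enter $T^f_I$ from $\Gamma_I$ arbitrarily close to both ends of $\Gamma_I$. So there is an arc $\alpha$ with interior in $T^f_I$ whose endpoints lie on $\Gamma_I$, on opposite sides of $w$. The arc $h(\alpha)$ cuts off a bounded part of $D_I$ containing all points of $D_I$ near $h(w)$. If $h(z)$ belonged to $D_I$, then $h(\beta)$ would be trapped in this part.
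\end{proof}

Thus $h$ respects the two sides of $\Gamma_I$. In particular, if $I=(a,b)$ is short and $a\in R_f$, then $h(\{a\}\times(a,b))$ is a comb in $\B_g$. The same holds for the horizontal part of $\Gamma_I$ if $b\in L_f$.

\begin{prop}\label{p.triangles}
There is a finite set $E$ with the following property. For every short nice interval $I\in(R_f\setminus E)\times(L_f\setminus E)$, there is a nice interval $I'$ of $g$ such that $h(\Gamma_I)=\Gamma_{I'}$ and $h(T^f_I)=T^g_{I'}$.
\end{prop}

\begin{proof}
Let $I=(a,b)\in R_f\times L_f$ be short and nice. The line $h(\Gamma_I)$ consists of two combs joined at $z=h(a,b)$. Near $z$, there is no point of $\B_g$ on its right. Since turning points are nice, the only possible left turn at $z$ is $\dW\to\dS$. Together with Proposition~\ref{p.comb}, this shows:
\begin{equation}\label{e.star}
\begin{minipage}{0.85\textwidth}
If $h(\Gamma_I)$ starts in direction $\dS$ or $\dE$, it never runs in direction $\dN$. If it runs in direction $\dE$ before $z$, it does not run in direction $\dW$ after $z$.
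\end{minipage}
\end{equation}
We now show that, with finitely many exceptions for $a$ and $b$, both ends of $h(\Gamma_I)$ tend to the diagonal.

Let $\I=\T$, and suppose that $h$ sends the diagonal to the other end of the annulus. Then every line as above starts in direction $\dS$ or $\dE$ and finishes in direction $\dN$ or $\dW$. By \eqref{e.star}, its first comb runs in direction $\dS$ along a terminal segment $V^g_c$, and its second comb runs in direction $\dW$ along a terminal segment $H^g_d$. By symmetry, assume that the first comb comes from $V^f_a$. Keep $a$ fixed and let $b\downarrow a$, which is possible by Corollary~\ref{c.base}. Then $d\uparrow c+1$, so fixed points of $g$ accumulate at $c$ from the left. Their terminal vertical segments accumulate on the edges of the first comb from the side of the teeth. This is impossible.

Let $\I=[0,1]$, and suppose that an end of $h(\Gamma_I)$ does not tend to the diagonal. By \eqref{e.star}, the two ends tend to different sides of the triangle $\Delta$. Hence $D_I$ contains all points of $\Delta$ near some vertex. By Lemma~\ref{l.sides}, intervals $I$ with disjoint closures have disjoint sets $D_I$. So there are at most three $a\in R_f$, and at most three $b\in L_f$, for which the corresponding end fails to tend to the diagonal.

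By Corollary~\ref{c.comb} and its mirror image, only finitely many further $a$ and $b$ give an end which starts in direction $\dW$ or finishes in direction $\dS$. Let $E$ consist of all the points excluded so far, and let $a,b\notin E$. By Corollary~\ref{c.comb}, the first comb has directions $\dN$ or $\dN,\dE$, and the second has directions $\dE$ or $\dN,\dE$. The turn $\dE\to\dN$ cannot occur at $z$. So the whole line has directions $\dN,\dE$, that is, it equals some $\Gamma_{I'}$. Lemma~\ref{l.sides} gives $h(T^f_I)=T^g_{I'}$.
\end{proof}

\begin{prop}\label{p.normal}
After replacing $g$ by a conjugate and changing $h$ accordingly, there is a finite set $E$ such that the following hold. So do their mirror images and the corresponding statements for $h^{-1}$.
\begin{enumerate}
\item If $z\to(x,x)$ with $x\in\I^\circ$, then $h(z)\to(x,x)$.
\item If $I\in\Delta$ is a limit of short nice pairs in $(R_f\setminus E)\times(L_f\setminus E)$, then $I$ is nice for $g$, $h(\Gamma_I)=\Gamma_I$ and $h(T^f_I)=T^g_I$.
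\item If $a\in R_f\setminus E$, then $a\in R_g$. If in addition $(a,t)$ is short and nice for $f$, then $h(\{a\}\times(a,t])$ is an initial arc of $\Gamma^g_a$.
\item If $\I=[0,1]$ and $a\in R_f\setminus E$, then $r_f(a)=1$ if and only if $r_g(a)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
The intervals $I$ in Proposition~\ref{p.triangles} form a base of $\I^\circ$. If $\overline I\subseteq J$, then $\Gamma_I\subseteq T^f_J$, so that $\overline{I'}\subseteq J'$. Let $J_m$ be such intervals shrinking to $x$, with $\overline{J_{m+1}}\subseteq J_m$. As $\bigcap_mT^f_{J_m}=\emptyset$, the intervals $J_m'$ shrink to a point $\pi(x)\in\I^\circ$. Thus $h(z)\to(\pi(x),\pi(x))$ as $z\to(x,x)$. We have $\pi(I)\subseteq I'$, so $\pi$ is continuous. The same construction for $h^{-1}$ gives the inverse of $\pi$. Hence $\pi$ extends to a homeomorphism of $\I$.

Replace $g$ by $\pi^{-1}g\pi$ and $h$ by $\hat\pi^{-1}h$. Then (1) holds. Apply Proposition~\ref{p.triangles} to the new maps $h$ and $h^{-1}$, and let $E$ contain both finite sets. Now $I'=I$, and the comb $h(\{a\}\times(a,t))$ in (3) starts from the foot $a$ in direction $\dN$. So (3) follows from Corollary~\ref{c.comb}. In (2), continuity shows that $I$ is nice for $g$ and that $h(\Gamma_I)\subseteq\Gamma_I$. The two equalities then follow from (1) and connectedness.

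For (4), suppose that $r_f(a)=1$ and $r_g(a)<1$; the opposite case is symmetric. If the heights of the nice points on $V^f_a$ tended to $1$, then (3) would give $h(V^f_a)=\Gamma^g_a$. This contradicts (1) for $h^{-1}$ at the other end of $\Gamma^g_a$. So there is a highest nice point $w$ on $V^f_a$. We have $h(w)\in\Gamma^g_a$, and the part of $V^f_a$ above $w$ is a free ray.

The image of this ray is free and leaves every compact set. It cannot end in direction $\dS$ or $\dE$, because nice points accumulate at the foot of every segment. So it is straight, with direction $\dN$ or $\dW$. Both segments of $\Gamma^g_a$ end at its corner. Hence the ray leaves $\Gamma^g_a$ perpendicularly, and $h(w)$ is not the corner. Consider the segment from $h(w)$ in the opposite direction, and the part of $\Gamma^g_a$ after $h(w)$. These two arcs meet each other and $h(V^f_a)$ only in $h(w)$, and both reach the diagonal to the right of $a$. By (1), their preimages lie to the right of $V^f_a$. So there are two teeth at $w$, a contradiction.
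\end{proof}

\subsection{Recovering the cycles}

Let $g$, $h$ and $E$ be as in Proposition~\ref{p.normal}. Fix $\delta<1/2$ so small that no $\delta$-dense cycle of $f$ or $g$ meets $E\cup\partial\I$. If $\I=\T$, we also require that every closed interval of length $\delta$ lie in a short nice interval of each of the two maps.

Let $P$ be a $\delta$-dense essential cycle of $f$. By Lemma~\ref{l.cross}, Proposition~\ref{p.normal}(2) applies to all steps of $P$. Hence
\begin{equation}\label{e.ineq}
l_g(a)\le l_f(a)\quad\text{and}\quad r_g(a)\ge r_f(a)\qquad(a\in P).
\end{equation}
For the terminal segments of $P$, this follows instead from Proposition~\ref{p.normal}(4) and semicontinuity, since $a$ is a limit of points of the same period in $R_f$ and in $L_f$. Our task is to obtain equality in \eqref{e.ineq}.

\begin{lemma}\label{l.special}
Let $I=(x,y)$ be a step of $P$, where $x$ is special. Then $x$ is periodic under $g$, and $r_g(x)=y$.
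\end{lemma}

\begin{proof}
Let $F=f^p$, where $p$ is the period of $P$. Let $A$ be the set of fixed points of $F$ in $R_f$ which lie in a small neighborhood of $x$. Then $A\cap E=\emptyset$. We first show that
\begin{equation}\label{e.upper}
\limsup r_g(a_m)\le y\quad\text{whenever }a_m\in A\text{ and }a_m\to x.
\end{equation}
Otherwise, there is $t>y$, which we may take close to $y$, with $r_g(a_m)\ge t$ along a subsequence. There is then a short nice pair $(a_m,t_m)$ for $g$ with $t_m\ge t$. On the interval, take $t_m=r_g(a_m)$, which is less than $1$ by Proposition~\ref{p.normal}(4). On the circle, take $t_m=\min\{r_g(a_m),b'\}$, where $(a',b')\supseteq[x,y]$ is short and nice for $g$. Proposition~\ref{p.normal}(3) for $h^{-1}$ gives $h^{-1}(a_m,t)\in\Gamma^f_{a_m}$. In the limit, $h^{-1}(x,t)\in\Gamma_I$. This contradicts $h(\Gamma_I)=\Gamma_I$ and proves \eqref{e.upper}.

If $x\in R_f$, then $x\in R_g$ is periodic under $g$, and the claim follows from \eqref{e.ineq} and \eqref{e.upper}. So let $x\notin R_f$. By Lemma~\ref{l.cross} and Proposition~\ref{p.normal}(2), there are $a_m\downarrow x$ in $A$ with $\liminf r_g(a_m)\ge y$. By \eqref{e.upper}, $r_g(a_m)\to y$.

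Suppose the claim is false. In view of \eqref{e.ineq}, Lemma~\ref{l.heights} applies to $g$. It gives values $t>x$ arbitrarily close to $x$ and points $z_m\downarrow x$ with $r_g(z_m)=t$. We show that this is impossible.

For $a\in A$, we have $h(V^f_a)\subseteq\Gamma^g_a$. By continuity of $h$ at a point of $V^f_x$, there is thus $t_1>x$ such that $r_g(a)\ge t_1$ for all $a\in A$ near $x$. Take $t<t_1$. Choose $(x,c)\in V^f_x\setminus\Hc^f$ so close to the diagonal that $h(x,c)=(x,c')$ with $c'<t$. The points $(z_m,c')\in T^g_I$ converge to $(x,c')$. Hence their preimages $(w_m,c_m)\in T^f_I$ converge to $(x,c)$. For large $m$, they lie on vertical segments, so $r_f(w_m)\ge c_m$.

Since $x$ is special, $w_m\le F(w_m)\to x$. This forces $F(w_m)=w_m$ for large $m$. So $w_m$ is a limit of points $a\in A$. For these $a$, the point $h(a,c_m)\in\Gamma^g_a$ is close to $(z_m,c')$. Its height is therefore less than $r_g(a)$, and its first coordinate equals $a$. Letting $a\to w_m$ gives $z_m=w_m$. By semicontinuity, $r_g(z_m)\ge t_1>t$, a contradiction.
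\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.B}]
Suppose first that $a\in P$ is periodic under $g$, with minimal period $q$. We claim that $r_g(a)=r_f(a)$. If $V^f_a$ is terminal, this is \eqref{e.ineq}. Otherwise, take special points $x_m\to a$ with the same $f$-period as $a$. By Lemma~\ref{l.special} and \eqref{e.ineq}, applied to their cycles,
\[
r_g(x_m)=r_f(x_m)\to r_f(a)\quad\text{and}\quad l_g(x_m)\le l_f(x_m)\to l_f(a).
\]
As $g^q(x_m)\to a$, this forces $g^q(x_m)=x_m$ for large $m$. Therefore $r_g(x_m)\to r_g(a)$, which proves the claim. By mirror symmetry, $l_g(a)=l_f(a)$.

The neighbors of $a$ in $P$ are thus its neighbors in $\Orb_g(a)$, and in particular they are periodic under $g$. Moving from neighbor to neighbor, we get $\Orb_g(a)\cap\I^\circ=P$. By the choice of $\delta$, it follows that $\Orb_g(a)=P$.

By Lemma~\ref{l.special}, this applies whenever $P$ has a step with a special left endpoint. An arbitrary $P$ is a limit of such cycles of the same period, so it is a cycle of $g$ as well. Exchanging $f$ and $g$ finishes the proof.
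\end{proof}

\section{Proof of Theorem \ref{t.C}}\label{s.C}

Suppose that $f$ and $g$ share their fine cycles, with constant $\delta$. Let $\mathcal P$ be the family of $\delta$-dense essential cycles of the two maps, and let $\mathcal K$ be its closure in the Hausdorff metric. Every $K\in\mathcal K$ satisfies $f(K)=K=g(K)$. We first construct a conjugacy on a dense set, and then show that it is continuous on every piece.

\subsection{A conjugacy on a dense set}

Let $C\supseteq C_f\cup C_g$ be a countable set which is forward invariant under both maps. For $x\notin C$, let $\hull{x}$ be the intersection of all $K\in\mathcal K$ containing $x$. If $x$ is not periodic under $f$, then each such $K$ contains $\hull{x}_f$, and Lemma~\ref{l.closing} gives $\hull{x}=\hull{x}_f$. If $x$ is periodic under $f$, take a non-periodic ancestor $x'$. Then $\hull{x}\subseteq\hull{x'}=\hull{x'}_f$ is finite. The same holds for $g$. Consequently, if $x\notin C$ has an infinite orbit under one of the maps, then it has an infinite orbit under both, and
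\begin{equation}\label{e.hull}
\hull{x}_f=\hull{x}=\hull{x}_g.
\end{equation}

Choose $x_0\notin C$ whose $f$-orbit is infinite and not dense. Passing to an ancestor outside its orbit closure, we may assume that $x_0$ is isolated in the nowhere dense set $\Lambda=\hull{x_0}$. Let $\Tc$ be the set of $f$-ancestors of $x_0$ outside $\Lambda$. It is dense, it misses $C$, and $f^{-1}(\Tc)\subseteq\Tc$.

For $x\in\Tc$, the set $\hull{x}$ is the union of $\Lambda$ and a finite set, so $x_0$ is isolated in it. By \eqref{e.hull}, either $x_0\in\Orb_g(x)$ or $x_0$ is a forced $g$-ancestor of $x$. The latter would imply $x\in\Lambda$. Hence $x$ is a $g$-ancestor of $x_0$. By symmetry, $\Tc$ is also the set of $g$-ancestors of $x_0$ outside $\Lambda$.

The \emph{block} of $x\in\Tc$ is $[x]=\{x'\in\Tc:\hull{x'}=\hull{x}\}$. By \eqref{e.hull}, a block is a finite segment of an $f$-orbit. It starts at a point with several $f$-preimages, and it continues as long as the points have a single $f$-preimage. The image of its last point either lies in $\Lambda$ or starts the next block, which consists of the points $x'$ with $\hull{x'}=\hull{x}\setminus[x]$. The same description holds for $g$, possibly with a different order within each block.

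Define a bijection $\sigma\colon\Tc\to\Tc$ by sending the $j$-th point of each block in the $f$-order to its $j$-th point in the $g$-order. Then
\begin{equation}\label{e.sigma}
\sigma(f^t(x))=g^t(\sigma(x))\qquad\text{whenever }f^t(x)\in\Tc.
\end{equation}

\subsection{Continuity}

Consider the interior points of pieces near which both properties ``having a single $f$-preimage'' and ``having a single $g$-preimage'' are constant. By Section~\ref{ss.trans}, they form an open dense set. Choose a transitive point $z$ of $f$ which has several $f$-preimages and whose $f$-orbit stays in this set. Let $J$ be a sufficiently small closed interval around $z$.

Every $x\in J\cap\Tc$ starts a block in the $f$-order. The length of this block does not depend on $x$, and neither does the position of its only point with several $g$-preimages. So there is $k\ge0$ with $\sigma=f^k$ on $J\cap\Tc$. By \eqref{e.sigma},
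\begin{equation}\label{e.spread}
\sigma(f^t(x))=g^t(f^k(x))\qquad\text{whenever }x\in J\text{ and }f^t(x)\in\Tc.
\end{equation}

\begin{lemma}\label{l.extend}
On each piece of $f$, the map $\sigma$ extends to a homeomorphism $s$ onto a piece of $g$. Every piece of $g$ arises exactly once in this way, and $s\circ f=g\circ s$ on each piece. Moreover, $s(P)=P$ for every sufficiently dense $P\in\mathcal P$.
\end{lemma}

\begin{proof}
Fix $t$. Let $\phi$ be $f^t|_J$, or a lift of it, and let $\psi=g^t\circ f^k|_J$. By \eqref{e.spread}, $\psi$ is constant on $\phi^{-1}(w)$ for a dense set of values $w$. We claim that this holds for all $w$.

Let $A^\pm$ be the set of points of $\phi^{-1}(w)$ in the closure of $\{\pm(\phi-w)>0\}$. As $\phi$ is nowhere locally constant, $A^+\cup A^-=\phi^{-1}(w)$. Any two points of $A^+$ can be approximated by two points with a common $\phi$-value in the dense set. So $\psi$ is constant on $A^+$, and likewise on $A^-$. If both sets are non-empty, they intersect, because $J$ is connected. This proves the claim. By compactness, $\psi$ factors continuously through $\phi$.

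Letting $t\to\infty$, we see that $\sigma$ has a continuous extension $s$ to the interior of every piece. For a mixing circle map, we may have to leave out one point at this stage. By symmetry, $\sigma^{-1}$ has a continuous extension $s'$ outside a finite set, and $s'\circ s=\id$ wherever this is defined.

The map $s$ is nowhere locally constant. If it were not injective, it would therefore take an interval of values twice, which contradicts $s'\circ s=\id$. So $s$ is injective with dense image, and it extends to a homeomorphism of each closed piece onto its image. By \eqref{e.sigma}, $s\circ f=g\circ s$. Hence the images are the pieces of $g$.

A sufficiently dense $P\in\mathcal P$ contains some $x\in J$ and avoids the finitely many points left out above. By continuity, \eqref{e.spread} gives $s(f^t(x))=g^t(f^k(x))$ for all $t$. As $P$ is a cycle of both maps, $s(P)=P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.C}]
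Let $n$ be the number of pieces of $f$.

\emph{Case 1: $n=1$.} Here $s$ is a homeomorphism of $\I$ which preserves arbitrarily dense finite sets. So it has finite order $m$, and all of its orbits, with at most two exceptions, have length $m$. Since blocks are invariant under $s$, all but at most two blocks have a length divisible by $m$.

As $f$ is mixing, for every large $t$ there is $x\in J$ with $f^t(x)\in J\cap\Tc$ whose first $t$ iterates avoid the two remaining blocks. Both $x$ and $f^t(x)$ start a block, so $t$ is a sum of block lengths. Thus $m$ divides every large $t$. Hence $s=\id$ and $g=f$.

\emph{Case 2: $n\ge2$.} Let $I_0$ be the piece containing $z$. Fix $t\ge0$ and put $I=f^t(I_0)$. For $x$ near $z$ with $f^t(x)\in\Tc$, the block of $f^t(x)$ consists of the points $f^i(x)$, where $i$ runs through a finite range independent of $x$. The points $f^i(z)$ are distinct. By continuity, there is therefore a single $i\ge0$ with
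\begin{equation}\label{e.local}
s\circ f^t=f^i\quad\text{near }z.
\end{equation}
Fix such an $x$, and put $w=f^t(x)$, $w'=f^i(x)=s(w)$ and $I'=f^i(I_0)$. We claim that $s(I)=I'$.

The map $\phi=f^{|i-t|}$ sends one of the pieces $I,I'$ onto the other. As $w$ and $w'$ lie in the same block, one of them is the only $\phi$-preimage of the other. So $\phi$ matches the two components of $I\setminus\{w\}$ with those of $I'\setminus\{w'\}$. Matched components contain equally many points of each sufficiently dense $P\in\mathcal P$. Since $w\notin C$, equation \eqref{e.local} shows that $s$ agrees near $w$ with $\phi$ or with its inverse. So $s$ matches the two sides of $w$ with those of $w'$ in the same way. As $s(P)=P$, the intervals $s(I)$ and $I'$ contain equally many points of $P$ on either side of $w'$. Since $P$ can be arbitrarily dense, $s(I)=I'$.

Thus $f$ and $g$ have the same pieces. On each piece, $f^n$ and $g^n$ are mixing interval maps. They share their fine cycles, because a sufficiently dense essential cycle of either of them generates a member of $\mathcal P$. By Case~1, $f^n=g^n$.

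Hence $s$ commutes with $f^n$. By mixing, \eqref{e.local} then holds on all of $I_0$. This means that $s=f^{i-t}$ on $I$ if $i\ge t$, and that $f^{t-i}\circ s=\id$ on $I$ if $i<t$. In both cases $\phi$ is a homeomorphism between $I$ and $s(I)$, so all branches occurring in it are injective. Therefore $I$ and $s(I)$ belong to the same chain, and $s|_I$ is their identification. So $g=s\circ f\circ s^{-1}$ is a rearrangement of $f$.
\end{proof}

\section{Proof of Theorem \ref{t.A}}\label{s.A}

It remains to understand the effect of a rearrangement.

\begin{prop}\label{p.rearr}
Let $f$ have $n$ pieces, and let $g=s\circ f\circ s^{-1}$ be a rearrangement of $f$. Then $g^n=f^n$, and the following hold.
\begin{enumerate}
\item If $n\le2$, then $g$ is conjugate to $f$.
\item If $n\ge3$, then $\B_g=\B_f$.
\item If $f$ has at least three non-injective branches, then $g=f$.
\end{enumerate}
\end{prop}

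\begin{proof}
The identifications within a chain commute with $f^n$, so $g^n=f^n$.

(1) If $s\ne\id$, then $s$ consists of an injective branch and its inverse. This branch permutes the one or two points of $I_0\cap I_1$, so it agrees with its inverse on them. Hence $s$ is a homeomorphism of $\I$.

From now on let $n\ge3$, so that $\I=\T$. Both maps permute the pieces cyclically and preserve adjacency. Hence they act on the pieces as rotations, sending left endpoints to left endpoints. In particular, all identifications are increasing, and the endpoints of the pieces form a single cycle of both maps.

(2) We show that $r_f(x)=r_g(x)$ for every $x$; the argument for $l$ is symmetric. This is clear for endpoints of pieces. So let $x$ lie in the interior of a piece $I$, and put $F=f^n=g^n$. If $\Orb_F(x)$ contains an endpoint of $I$ or a point to the right of $x$, then both values are determined by $\Orb_F(x)$ and $I$.

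Otherwise $F(x)\le x$, and both values are the infimum of the respective orbit of $x$ in the next piece $I'$ to the right. If $I'$ belongs to a different chain than $I$, then $\Orb_f(x)\cap I'=\Orb_g(x)\cap I'$. Indeed, every passage of such an orbit through another chain visits all identified copies of one point. If $I'$ belongs to the same chain as $I$, then each of the two intersections is the copy of $\Orb_F(x)$ or of $\Orb_F(F(x))$. These two sets have the same infimum, because $F(x)\le x$.

(3) Label the pieces so that $f(I_j)=I_{j+1}$. Then $g(I_j)=I_{j+\alpha}$ for some constant $\alpha\in\Z/n\Z$. There are at least three chains, and each is an interval $Z\subseteq\Z/n\Z$. If all chains are single pieces, then $s=\id$. Otherwise, take a chain with $2\le|Z|\le n-2$. Since $s$ preserves chains, $Z+\alpha$ has exactly one element outside $Z$, and this element belongs to the following chain. The first property gives $\alpha=\pm1$, and the second gives $\alpha=1$. So $s$ acts on the labels as a translation. As it preserves chains, it is the identity.
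\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.A}]
Clearly, (2) implies (1). By Theorems~\ref{t.B} and \ref{t.C}, (1) implies (3). Parts (1) and (2) of Proposition~\ref{p.rearr} show that (3) implies (2). The last assertion follows from parts (1) and (3) of the same proposition.
\end{proof}

\end{document}
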